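# Synchronization and the Exact Information Rate in Networks of Deformable Units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mutual information rate between two nodes in a network of driven, damped particles on a Remoissenet–Peyrard substrate. In the limit of fine resolution it equals the Kolmogorov–Sinai entropy of the entire network. This holds for every connected weighted graph, every positive coupling, every nonzero deformation, every pair of nodes and every invariant measure. The reason is that the motion of one node fixes the state on the attractor up to finitely many possibilities, which we prove without any genericity assumption. It follows that global complete synchronization minimizes the channel capacity. In the weak-coupling limit, the capacity of $N$ units is at least $N$ times the synchronized value.

## 1. Introduction

Chains of particles on a periodic substrate are standard models for adsorbed layers, dislocations and Josephson arrays. The Remoissenet–Peyrard potential [1] adds a parameter that changes the shape of the wells. Moukam Kakmeni and Baptista [2] studied driven networks of such units. From numerical results for two and five nodes, they concluded that the mutual information rate (MIR) rises as the Kolmogorov–Sinai (KS) entropy falls, and that it peaks at complete synchronization.

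Their values of the MIR came from a proposed upper bound, a difference of conditional Lyapunov exponents [3]. Later work replaced it by $\chi_1-\chi_2$, the difference of the two largest Lyapunov exponents (when positive), and applied it to arbitrary pairs of nodes [4, 5]. Both bounds rest on heuristic arguments.

The purpose of this paper is to compute the MIR from Shannon's definition, which is also the starting point of Ref. [4]. In the limit of fine resolution we find, for any two nodes $a$ and $b$,
$$I_{ab}=H_{KS}. \tag{1}$$
The two rates therefore rise and fall together, and neither bound holds in general.

Standard ergodic theory gives Eq. (1) once one knows that a single node reveals the whole state. Existing results do not provide this knowledge. Takens' theorem [6] concerns generic systems and observables. Its network counterpart, due to Joly [7], is the closest earlier result and concerns generic interactions. Neither applies to a prescribed equation with identical units, where symmetries of the graph can obstruct observation [8]. Zero forcing arguments [9, 10] do apply to prescribed equations, but a single node is a zero forcing set only at the end of a path. This already excludes the rings of Ref. [2].

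Our main step is to prove that, for deformable units, one node suffices on every connected graph. As in the algebraic theory of observability [11], we study the polynomial relations imposed by the observed signal. Ax's theorem [12] turns any hidden family of motions into a complex motion of infinite amplitude, which the poles of the potential make visible.

Section 2 describes the networks and gives a global condition for synchronization. Section 3 treats observation from one node. Section 4 derives the MIR and the capacity, and Sec. 5 concludes.

## 2. Synchronization in the networks

### 2.1 The model

We consider $N\ge2$ units obeying
$$\dot p_k=u_k,\qquad \dot u_k=-\lambda u_k-\omega^2V'(p_k)-g(Lp)_k+\eta_0\cos\Psi t, \tag{2}$$
where
$$V(x)=(1-r)^2\frac{1-\cos x}{1+r^2+2r\cos x},\qquad (Lp)_k=\sum_j w_{kj}(p_k-p_j).$$
The weights $w_{kj}=w_{jk}\ge0$ define a connected graph, so $L$ has eigenvalues $0=\gamma_1<\gamma_2\le\dots\le\gamma_N$. Our only other assumptions are
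$$0<|r|<1,\qquad \lambda,\ \omega,\ \Psi,\ \eta_0,\ g>0 .$$

In terms of $z=e^{ix}$ the substrate force is
$$\omega^2V'(x)=R(z)=\frac{\omega^2(1-r^2)^2}{2i}\,\frac{z(z^2-1)}{(z+r)^2(1+rz)^2}. \tag{3}$$
The function $R$ vanishes at $0$ and $\infty$, and its poles are $-r$ and $-1/r$. This is where the deformation enters, since both properties fail for $r=0$.

Write $\mathbf 1=(1,\dots,1)$ and identify $p$ with $p+2\pi\mathbf 1$. Let $f$ be the stroboscopic map over the period $T=2\pi/\Psi$. The mean velocity and the transverse modes of $L$ obey stable linear equations with bounded forcing. Hence $f$ has a compact global attractor $\mathcal K$, which carries every invariant probability measure. The entropy on $\mathcal K$ is finite because $f$ is smooth.

### 2.2 Global stability of synchronization

Reference [2] observed that linear stability does not ensure synchronization from distant initial states. A standard energy estimate gives a condition that does. Put $K=\omega^2\max|V''|$.

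**Proposition 1.** *If*
$$g>g_*=\frac1{\gamma_2}\left(\frac{K^2}{\lambda^2}+\frac{\lambda^2}{4}\right),$$
*then every solution approaches the synchronization manifold exponentially fast, and $\mathcal K$ lies in that manifold.*

*Proof.* Let $x$ be the projection of $p$ on $\mathbf 1^\perp$. Then $\ddot x+\lambda\dot x+gLx=F$ with $|F|\le K|x|$. Set
$$v=\dot x+\tfrac\lambda2x,\qquad E=|v|^2+x\cdot\left(gL-\tfrac{\lambda^2}4\right)x .$$
Differentiation gives
$$\dot E=-\lambda E+2v\cdot F\le-\Big(\lambda-\frac{K}{\sqrt{g\gamma_2-\lambda^2/4}}\Big)E,$$
and the bracket is positive for $g>g_*$. ∎

## 3. Observation of the network from one node

**Theorem 1.** *Fix a node $a$ and a solution of Eq. (2). The initial states in $\mathbb R^{2N}$ that produce the same function $p_a(t)$ form a closed discrete set.*

We first construct formal motions of infinite amplitude. We then use them twice: to show that two nodes cannot move in exact opposition, and to show that nothing else could hide a family of motions from node $a$.

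### 3.1 Motions of infinite amplitude

We shall need to keep the substrate force only on a subset $S$ of the nodes. Let $M_S$ be the complex affine variety with coordinates $y=(p,u,\eta,\zeta)$ and $z=(z_k)_{k\in S}$, subject to
$$\eta^2+\zeta^2=\eta_0^2,\qquad z_k\notin\{0,-r,-1/r\}.$$
Its regular functions are the polynomials in $y$, $z_k^{\pm1}$, $(z_k+r)^{-1}$ and $(1+rz_k)^{-1}$. The **$S$-system** is
$$\begin{aligned}
&\dot p=u,\qquad \dot u=-\lambda u-gLp+\eta\mathbf 1-\mathcal R,\\
&\dot\eta=-\Psi\zeta,\qquad \dot\zeta=\Psi\eta,\qquad \dot z_k=iu_kz_k,
\end{aligned} \tag{4}$$
where $\mathcal R_k=R(z_k)$ for $k\in S$ and $\mathcal R_k=0$ otherwise. Differentiation along Eq. (4), denoted by $D$, maps regular functions to regular functions. When $S$ contains all nodes, every solution of Eq. (2) gives a solution of Eq. (4).

Dropping $\mathcal R$ leaves a linear system for $y$. Its characteristic exponents are $\pm i\Psi$ and the roots of
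$$\nu^2+\lambda\nu+g\gamma_j=0,\qquad j=1,\dots,N. \tag{5}$$
No root of Eq. (5) equals $\pm i\Psi$. Zero is a simple exponent, and its mode is the translation $p=\mathbf 1$.

We use Ax's theorem [12] in the following form. If holomorphic germs $\phi_1,\dots,\phi_n$ of one variable, $n\geq1$, are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(\phi_1,\dots,\phi_n,e^{\phi_1},\dots,e^{\phi_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.

**Lemma 1.** *Let $s\mapsto(y(s),z(s))$ be a holomorphic germ of a curve in $M_S$. Suppose that $z_ke^{-ip_k}$ is constant for every $k\in S$, and that the $p_k$, $k\in S$, are not all constant. Then, for each $s$ outside a discrete set, $M_S$ has a point $x^*=(y^*,z^*)$ with coordinates in the field $\mathbb C((\sigma))$ of Laurent series, such that:*

1. *$z^*=z(s)$, independently of $\sigma$;*
2. *every regular function that vanishes on the curve vanishes at $x^*$;*
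3. *$p_k^*$ has a pole at $\sigma=0$ for some $k\in S$.*

*Proof.* Let $n\ge1$ be the dimension over $\mathbb Q$ of the span of the $p_k$, $k\in S$, modulo constants. The field $\mathbb C(z)$ has transcendence degree at most $n$. By Ax's theorem, some $p_k$ with $k\in S$ is transcendental over it.

Let $Y$ and $Z$ be the Zariski closures of the curve and of its $z$-projection. Both are irreducible, and the map $(z,p_k):Y\to Z\times\mathbb C$ is dominant. By Chevalley's theorem its image contains a set $\{P\neq0\}$, where the polynomial $P$ does not vanish identically on $Z\times\mathbb C$.

For $s$ outside a discrete set, $P(z(s),\cdot)$ is not the zero polynomial. Then $p_k$ takes infinitely many values on the fibre of $Y$ above $z(s)$, so this fibre contains an irreducible algebraic curve on which $p_k$ is not constant. On the smooth projective model of that curve, $p_k$ has a pole. Expanding the coordinates in a local parameter $\sigma$ at the pole gives $x^*$. ∎

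Consider the solution of Eq. (4) starting at $x^*$, as a formal power series in $t$ over $\mathbb C((\sigma))$. Write $p=\ell+q$, where $\ell$ is the position part of the solution of the linear system starting at $y^*$. Then
$$\ddot q+\lambda\dot q+gLq=-\mathcal R,\qquad q(0)=\dot q(0)=0,\qquad z_k=z_k^*e^{i(\ell_k-\ell_k(0)+q_k)}. \tag{6}$$

**Lemma 2.** *Suppose that for some nodes $a,b$, possibly equal, the values $D^n(p_a+p_b)(x^*)$, $n\ge0$, are all independent of $\sigma$. Then $\ell_k^{(n)}(0)$ has a pole for some $k\in S$ and some $n\ge1$.*

*Proof.* Assume the contrary. Induction on the power of $t$ in Eq. (6) shows that no Taylor coefficient of $q$ has a pole. The same is then true of $\ell_a+\ell_b$.

Let $\xi(t)$ be the coefficient in $\ell(t)$ of a negative power of $\sigma$. It is the position part of a complex solution of the linear system. It satisfies $\xi_a+\xi_b=0$, and $\xi_k$ is constant for $k\in S$.

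Since zero is a simple exponent, $\xi$ equals $c\mathbf 1$ plus a combination of terms $t^me^{\nu t}$ with $\nu\ne0$. The relation $\xi_a+\xi_b=0$ forces $c=0$, so every constant component of $\xi$ vanishes. Thus no $p_k^*$ with $k\in S$ has a pole, contrary to property 3. ∎

Under the hypothesis of Lemma 2 there is therefore a fast time scale. Define
$$\kappa=\max_{k\in S,\ n\ge1}\ \frac{\text{order of the pole of }\ell_k^{(n)}(0)}{n}>0 .$$
The maximum exists because the pole orders are bounded by those of $y^*$. After replacing $\sigma$ by a power of itself, we may assume that $\kappa$ is an integer.

Put $t=\sigma^\kappa\tau$. Each power of $\sigma$ in $\ell$ now has a polynomial in $\tau$ as its coefficient, and
$$\ell_k-\ell_k(0)=\theta_k(\tau)+O(\sigma),\qquad k\in S,$$
where $\theta_k$ is a polynomial with $\theta_k(0)=0$. The set of **fast nodes**, $\mathcal F=\{k\in S:\theta_k\ne0\}$, is not empty.

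Let a superscript $[n]$ denote the coefficient of $\sigma^n$, and a prime $d/d\tau$. Equation (6) becomes
$$(q^{[n]})''=-\lambda\,(q^{[n-\kappa]})'-gLq^{[n-2\kappa]}-\mathcal R^{[n-2\kappa]}, \tag{7}$$
with zero initial data and $q^{[n]}=0$ for $n<2\kappa$. For $k\in S$,
$$\mathcal R_k=\sum_{m\ge0}\frac{\delta_k^m}{m!}\,R_m\big(z_k^*e^{i\theta_k}\big),\qquad R_m=\Big(iz\frac{d}{dz}\Big)^mR, \tag{8}$$
where $\delta_k=\ell_k-\ell_k(0)-\theta_k+q_k=O(\sigma)$.

Equations (7) and (8) determine the $q^{[n]}$ recursively by integration. These coefficients are holomorphic near $\tau=0$. They continue along any ray on which no $z_k^*e^{i\theta_k}$ meets a pole of $R$. Convergence in $\sigma$ will not be needed.

### 3.2 Absence of opposite motions

**Lemma 3.** *For any $S$ and any nodes $a,b$, no holomorphic solution germ of the $S$-system has $p_a+p_b$ constant.*

*Proof.* Take a counterexample with $S$ minimal, and let $p_a+p_b=c$.

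Suppose first that all $p_k$ with $k\in S$ are constant, which includes the case of empty $S$. Then $\mathcal R$ is constant, and $p$ solves a linear equation with forcing $\eta\mathbf 1-\mathcal R$. Write $\eta=\eta_+e^{i\Psi t}+\eta_-e^{-i\Psi t}$, where $4\eta_+\eta_-=\eta_0^2\ne0$. Since $i\Psi$ is not a root of Eq. (5), the coefficient of $e^{i\Psi t}$ in $p_a+p_b$ is $2\eta_+/(i\lambda\Psi-\Psi^2)\neq0$. This is a contradiction.

Otherwise, apply Lemma 1 to the solution itself. All the functions $D^n(p_a+p_b-c)$ vanish at $x^*$. Hence Lemma 2 applies, and the formal solution satisfies $p_a+p_b=c$. We shall remove the substrate force from the fast nodes while keeping this relation.

Choose a ray from $\tau=0$ with two properties. It avoids the countably many points at which some $z_k^*e^{i\theta_k}$ is a pole of $R$, and the leading term of every $\theta_k$, $k\in\mathcal F$, is not real on it. Along this ray each fast $z_k^*e^{i\theta_k}$ tends to $0$ or to $\infty$ at least exponentially.

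Let $\mathcal N$ be the space of smooth functions on the ray that decrease faster than every power, together with all their derivatives. The ring $\mathcal A=\mathbb C[\tau]\oplus\mathcal N$ is closed under differentiation and under integration from $0$. The projection $\Pi:\mathcal A\to\mathbb C[\tau]$ is a ring homomorphism that commutes with differentiation.

Every $R_m$ vanishes at $0$ and $\infty$. Thus $R_m(z_k^*e^{i\theta_k})$ belongs to $\mathcal N$ for $k\in\mathcal F$, while it is a constant for $k\in S'=S\setminus\mathcal F$. Induction in Eqs. (7) and (8) gives
$$q_k^{[n]}\in\mathcal A\ \text{ for all }k,\qquad \mathcal R_k^{[n]}\in\mathcal N\ \text{ for }k\in\mathcal F .$$
For $k\in S'$ we have $z_k\in z_k^*+\sigma\mathcal A[[\sigma]]$, so $z_k$, $z_k+r$ and $1+rz_k$ are invertible in $\mathcal A[[\sigma]]$.

Apply $\Pi$ to every coefficient of $y$ and of the $z_k$, $k\in S'$. This annihilates $\mathcal R_k$ for $k\in\mathcal F$, so the result solves the $S'$-system. It defines a homomorphism from the regular functions on $M_{S'}$ to $\mathbb C[\tau]((\sigma))$, which carries $D$ to $\sigma^{-\kappa}d/d\tau$ and sends $p_a+p_b-c$ to zero.

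The functions $D^n(p_a+p_b-c)$ on $M_{S'}$ therefore generate a proper ideal. By the Nullstellensatz they have a common complex zero. The solution of the $S'$-system through that point has $p_a+p_b=c$, which contradicts the minimality of $S$. ∎

### 3.3 Detection of the fast nodes

The next lemma says that the forces on fast nodes cannot cancel unless two of these nodes are in opposition.

**Lemma 4.** *Let $J$ be a nonempty finite set. For $k\in J$, let $W_k>0$, let $|z_k|=1$, and let $\theta_k$ be a nonzero polynomial with $\theta_k(0)=0$. If $z_jz_k\neq1$ for all $j,k\in J$, then $\sum_{k\in J}W_kR(z_ke^{i\theta_k(\tau)})$ is not a polynomial in $\tau$.*

*Proof.* Let $\phi_1,\dots,\phi_m$ be a $\mathbb Z$-basis of the additive group generated by the $\theta_k$. Exponentials of polynomials with nonconstant differences are linearly independent over $\mathbb C(\tau)$. Hence the functions $X_l=e^{i\phi_l}$ are algebraically independent over $\mathbb C(\tau)$.

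Each $e^{i\theta_k}$ is a nontrivial Laurent monomial in the $X_l$. If the sum were a polynomial in $\tau$, it would thus be constant as a rational function of the $X_l$. Substitute integer powers of one variable $X$ for the $X_l$, chosen so that none of these monomials becomes trivial. We obtain
$$\sum_{k\in J}W_kR(z_kX^{e_k})=\text{constant},\qquad e_k\in\mathbb Z\setminus\{0\}.$$

Fix $k$ and a point $X_0$ with $z_kX_0^{e_k}=-r$. If term $j$ also has a pole at $X_0$, then $z_jX_0^{e_j}$ is $-r$ or $-1/r$. Comparing moduli, the first case gives $e_j=e_k$ and hence $z_j=z_k$. The second gives $e_j=-e_k$ and hence $z_jz_k=1$, which is excluded. All terms singular at $X_0$ are therefore positive multiples of the same function, and the pole cannot cancel. ∎

*Proof of Theorem 1.* Let $S$ contain all nodes. The set in question is obtained by prescribing all the values $D^np_a$. By Hilbert's basis theorem finitely many of these conditions suffice, so the set is closed and real analytic.

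Suppose it has a non-isolated point. By the curve selection lemma it then contains a nonconstant real-analytic arc. We obtain real solutions $p(t,s)$, analytic in $(t,s)$, with $p_a$ independent of $s$.

By Lemma 3, no sum $p_j(t,0)+p_k(t,0)$ is constant. By analyticity we can choose a time $t_1$ such that $p(t_1,s)$ is not constant in $s$ and $z_jz_k\ne1$ at $(t_1,0)$ for all $j,k$. Apply Lemma 1 to the curve of states at time $t_1$, taking a small real value of $s$. This gives
$$|z_k^*|=1,\qquad z_j^*z_k^*\ne1\quad\text{for all }j,k. \tag{9}$$

Each $D^np_a$ is constant on the curve, and so it takes the same constant value $c_n$ at $x^*$. Lemma 2 applies with $b=a$. Moreover $p_a=\sum_nc_n\sigma^{\kappa n}\tau^n/n!$, so every coefficient $q_a^{[n]}$ is a polynomial in $\tau$. We now find a coefficient that is not.

Let $d(k)$ be the graph distance from $k$ to $\mathcal F$, and let $n_k=2\kappa\,(d(k)+1)$. We claim that
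$$q_k^{[n]}\ \text{ is a polynomial whenever } n<n_k. \tag{10}$$
For $k\in\mathcal F$ these coefficients vanish. For $k\notin\mathcal F$ we use induction on $n$ in Eq. (7). The damping term is a polynomial by the induction hypothesis. So is the coupling term, because $n-2\kappa<n_j$ for $j=k$ and for every neighbour $j$ of $k$. Finally $\theta_k=0$, so Eq. (8) expresses $\mathcal R_k^{[n-2\kappa]}$ polynomially through the coefficients of $\ell_k$ and the earlier coefficients of $q_k$. This proves (10).

Put $Q_k=q_k^{[n_k]}$. At order $n_k$ the same reasoning gives, modulo polynomials,
$$Q_k''\equiv-R(z_k^*e^{i\theta_k})\quad(k\in\mathcal F),\qquad Q_k''\equiv g\!\!\sum_{j:\ d(j)=d(k)-1}\!\!w_{kj}Q_j\quad(k\notin\mathcal F).$$
Let $d=d(a)$, and let $J$ be the nonempty set of fast nodes at distance $d$ from $a$. Iteration yields
$$Q_a^{(2d+2)}\equiv-g^d\sum_{k\in J}W_kR(z_k^*e^{i\theta_k}). \tag{11}$$
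Here $W_k>0$ is the sum, over the shortest paths from $a$ to $k$, of the products of their weights, with $W_a=1$ if $d=0$.

By Eq. (9) and Lemma 4, the right side of Eq. (11) is not a polynomial. Neither is $Q_a$, which is the required contradiction. ∎

Discreteness cannot be improved to uniqueness, since reflecting a ring about node $a$ preserves $p_a(t)$. The drive and the substrate are also both needed. To see this, observe the middle node of a uniform three-node path. For $\eta_0=0$ it misses all motions with $p_2=0$ and $p_1=-p_3$. For $\omega=0$ it misses the antisymmetric linear mode.

## 4. Information transmission in the networks

### 4.1 Mutual information rate

Let $\mu$ be an $f$-invariant probability measure. We sample $p_a$ modulo $2\pi$ at $m$ equally spaced times in each period. For each sample we record which of $2^l$ equal arcs, of length $\varepsilon=2\pi/2^l$, contains it. The symbols of one period define a finite partition $\alpha_a^\varepsilon$ of $\mathcal K$.

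The **mutual information rate at resolution $\varepsilon$** is Shannon's rate for the symbol sequences of two nodes:
$$I_{ab}^\varepsilon=\frac1T\left[h_\mu(f,\alpha_a^\varepsilon)+h_\mu(f,\alpha_b^\varepsilon)-h_\mu(f,\alpha_a^\varepsilon\vee\alpha_b^\varepsilon)\right]. \tag{12}$$
By the data processing inequality it does not decrease when the arcs are refined. The **mutual information rate** $I_{ab}$ is its limit as $\varepsilon\to0$. The **KS entropy** per unit time is $H_{KS}=h_\mu(f)/T$.

**Theorem 2.** *For each network (2) there is a number $m_0$ with the following property. For every $m\ge m_0$, every invariant measure and all nodes $a,b$, one has $I_{ab}=H_{KS}$.*

*Proof.* For initial states $x,x'$, the function $|e^{ip_a(t;x)}-e^{ip_a(t;x')}|^2$ is real analytic in $(t,x,x')$. By Gabrielov's finiteness theorem [13], in an analytic family with parameters in a compact set, the members that do not vanish identically have a uniformly bounded number of zeros in $[0,T]$. Choose $m_0$ above this bound for $x,x'\in\mathcal K$ and for all $a$.

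If two states of $\mathcal K$ give the same $m\ge m_0$ exact samples, they then give the same signal $e^{ip_a(t)}$ for all $t$. By Theorem 1 and compactness, only finitely many states of $\mathcal K$ share a signal. The map from a state to its two-sided sequence of exact samples is thus a continuous factor map with finite fibres.

Such a map preserves the entropy of every invariant measure. Indeed, the loss of entropy is at most the mean topological entropy of the fibres [14], and this is zero. The refining partitions into arcs generate the factor, so the Kolmogorov–Sinai theorem gives $h_\mu(f,\alpha_a^\varepsilon)\to h_\mu(f)$.

The same holds for $b$. The joint entropy in Eq. (12) lies between $h_\mu(f,\alpha_a^\varepsilon)$ and $h_\mu(f)$. All three terms therefore have the same finite limit. ∎

For a Sinai–Ruelle–Bowen (SRB) measure, the entropy equals the sum of the positive Lyapunov exponents [15]. For an ergodic SRB measure Theorem 2 therefore gives
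$$I_{ab}=\sum_{\chi_j>0}\chi_j. \tag{13}$$
If $\chi_2>0$, then $I_{ab}^\varepsilon>\chi_1-\chi_2$ at every sufficiently fine resolution. A second positive exponent adds to the shared information, whereas the bound of Refs. [4, 5] subtracts it.

### 4.2 Channel capacity

We define the **channel capacity** $C(g)$ at coupling $g$ as the supremum of $I_{ab}$ over all invariant measures. Let $C_0$ be the topological entropy per unit time of one uncoupled unit on its attractor.

**Theorem 3.** *The capacity is the same for all pairs of nodes and equals $h_{\rm top}(f|_{\mathcal K})/T$. Furthermore,*
$$C(g)\ge C_0\ \text{ for all }g>0,\qquad C(g)=C_0\ \text{ for }g>g_*,\qquad \liminf_{g\to0^+}C(g)\ge NC_0 .$$

*Proof.* The first assertion follows from Theorem 2 and the variational principle. The synchronization manifold is invariant and carries the dynamics of one unit, so $C(g)\ge C_0$. Proposition 1 gives equality for $g>g_*$.

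For the last assertion, assume $C_0>0$ and fix $0<\delta<C_0$. Katok's theorem [16] states that the entropy of a smooth surface diffeomorphism is approximated by that of hyperbolic horseshoes. Hence some iterate $f_0^n$ of the single-unit map has a hyperbolic set $\Lambda$ conjugate to the full shift on $k$ symbols, with $\log k>nT(C_0-\delta)$.

We cannot simply take $N$ copies of $\Lambda$. Different units could drift apart, and the coupling force would not remain small. We first equalize their windings.

Since $\Lambda$ is a Cantor set, it has a continuous lift from the cylinder to the plane. Relative to this lift, the number of turns made in one step of $f_0^n$ is a continuous integer-valued function. It therefore depends only on the symbols within some distance $\beta$ of the present one.

Consider the words of length $M$ that begin and end with $\beta$ copies of a fixed symbol. In any concatenation of such words, the total winding during a word depends on that word alone. This total takes $O(M)$ values. Some value $\rho$ is thus shared by $B\ge k^{M-2\beta}/O(M)$ words, and for large $M$ we have $\log B>nMT(C_0-\delta)$.

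Let $G$ be the planar lift of $f_0^{nM}$ followed by translation through $-2\pi\rho$. The concatenations of these $B$ words form a compact hyperbolic set $\Lambda'$ of $G$, conjugate to the full shift on $B$ symbols.

Now let $G_g$ be the time-$nMT$ map of the network on $\mathbb R^{2N}$, followed by translation through $-2\pi\rho\mathbf 1$. It depends smoothly on $g$, and $G_0$ has the compact hyperbolic set $(\Lambda')^N$. By structural stability this set persists for small $g$.

Transport the uniform Bernoulli measure to the continued set, project it modulo $2\pi\mathbf 1$, and average over $nM$ iterates of $f$. The projection is finite-to-one on compact sets and so preserves entropy. We obtain an ergodic measure $\mu_g$ for which
$$I_{ab}=H_{KS}=\frac{N\log B}{nMT}>N(C_0-\delta). \tag{14}$$
Since $\delta$ is arbitrary, the theorem follows. ∎

The case $C_0>0$ occurs for every deformation $r$, by the usual Melnikov argument [17]. For $\lambda=\eta_0=0$ the point $x=\pi$ is a hyperbolic saddle. It has a homoclinic loop $x_h(t)$ on the cylinder, with $\dot x_h$ even and exponentially decaying. The Melnikov function is
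$$\eta_0A(\Psi)\cos\Psi t_0-\lambda\int\dot x_h^2\,dt,\qquad A(\Psi)=\int\dot x_h\cos\Psi t\,dt .$$
The function $A$ is analytic and $A(0)=2\pi$, so its zeros are isolated. At any other frequency the Melnikov function has simple zeros if the ratio $\lambda/\eta_0$ is small. With this ratio fixed and $\eta_0$ small, there is a transverse homoclinic orbit, and hence $C_0>0$.

### 4.3 Comparison with the Lyapunov bounds

For these parameters the measures $\mu_g$ violate the bound $I_{ab}\le\chi_1-\chi_2$, already for $N=2$ and without any SRB assumption.

At $g=0$ the $N$ positive exponents have a common value $\chi$. The largest exponent is upper semicontinuous in $g$, because it is an infimum of continuous finite-time averages. The sum of the $N$ positive exponents is continuous, because it is the mean logarithm of the unstable Jacobian. Hence each of them tends to $\chi$ as $g\to0$. Thus $\chi_1-\chi_2\to0$, while the MIR keeps the positive value (14).

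The bound by conditional exponents [2, 3] fails on the synchronous copy of the same horseshoe. There $I_{ab}=\log B/(nMT)$ for every $g$. The transverse variational equations differ from the tangential one by $O(g)$, and the exponents of a uniformly hyperbolic two-dimensional cocycle vary continuously. The difference of the conditional exponents therefore tends to zero as well.

## 5. Conclusion

In any connected network of driven deformable units, one node determines the state on the attractor up to finitely many possibilities. At fine resolution, any two nodes then share information at exactly the rate at which the whole network produces it. Whenever synchronization lowers the KS entropy, it lowers the MIR by the same amount. Global complete synchronization gives the smallest possible capacity, and the weak-coupling limit gives at least $N$ times that value.

These results have three limits. First, Theorem 2 does not estimate the resolution needed to approach $H_{KS}$, so a coarse measurement may still show the growth with synchronization reported in Ref. [2]. Second, the identity covers whichever invariant measure an experiment selects, but the measures constructed in Sec. 4.2 live on horseshoes, and we do not claim that typical initial conditions select them. Third, the proof uses the poles of the deformed force, and it leaves the sine-Gordon case $r=0$ open.
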